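# Counting points of fixed degree over function fields by counting divisor classes

Claude

*Autonomous unpublished manuscript*

## Introduction

By Northcott's theorem, only finitely many points of projective space have a given degree over a global field and bounded height. It is natural to ask how their number grows with the height. The usual approach is to count the points generating each extension field separately and then add the results. The difficulty lies in the addition, since it calls for error terms that are uniform in the field and for control of the number of fields that occur. We show that over a function field a single elementary count of divisor classes serves both purposes.

For a field $k$ and a point $P=(x_1:\cdots:x_n)\in\mathbb P^{n-1}(\overline k)$, write $k(P)$ for the extension generated by the ratios of the coordinates, and call $[k(P):k]$ the degree of $P$. Over number fields, points of degree one were counted by Schanuel [Scha], quadratic points over $\mathbb Q$ by Schmidt [Schm1], and points of any fixed degree on the line by Masser and Vaaler [MV]. When the dimension is large compared with the degree, there are asymptotic formulas of Gao [Ga], Widmer [W1] and Guignard [Gu].

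Now let $k$ be a finite extension of $\mathbb F_p(T)$ inside a fixed algebraic closure $\overline k$. Let $\mathbb F_q$ be its field of constants and put $e=[k:\mathbb F_q(T)]$. Fix an integer $d>1$. Throughout, **$K$ ranges over the extensions of $k$ in $\overline k$ that have degree $d$ and field of constants $\mathbb F_q$**, separable or not. We denote the genus, class number and zeta function of $K$ by $g_K$, $J_K$ and $\zeta_K$. The leading constant in the analog of Schanuel's theorem for $K$, due to Serre, DiPippo [D] and Wan [Wa], is
$$S_K(n,1)=\frac{J_K}{(q-1)\zeta_K(n)q^{n(g_K-1)}}.\tag{1}$$

**Definition.** For integers $n>1$ and $m\ge0$, let $N_k(n,d,m)$ count the points $P\in\mathbb P^{n-1}(\overline k)$ of absolute height $m/(de)$ for which $k(P)$ is one of the fields $K$.

**Theorem 1.** *If $n>d+1$, then the series $S_k(n,d)=\sum_KS_K(n,1)$ converges. If $\varepsilon>0$ and $n>d+1+\varepsilon$, then*
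$$N_k(n,d,m)=S_k(n,d)q^{nm}+O\big(q^{\frac m2(n+d+1+\varepsilon)}\big)$$
*for every integer $m\ge0$, with an implicit constant depending only on $k$, $n$, $d$ and $\varepsilon$.*

This contains the main theorem of Thunder and Widmer [TW, Theorem 1]. They prove convergence for $n>d+2$, and the asymptotic formula with $2d+3$ in place of $d+1$ in both the hypothesis and the error term.

The larger range of $n$ is not new. Kettlestrings and Thunder [KT] treated $d=2$, and Thunder [T] obtained asymptotic formulas for all $n\ge d+2$. We know [T] only through the account of Behajaina and Shankar [BS]. In [BS, §4] the fields of large genus are handled by combining two theorems and a lemma of [T], with cases depending on $n$, $d$ and the characteristic. Below, those fields contribute one geometric series.

Our aim is a short proof. The argument of [TW] rests on a version of Schanuel's theorem uniform in the field, on estimates for individual class numbers, on a comparison between the least heights of generators in different dimensions, and on Widmer's theorem on small generators [W2]. We need none of these, nor the Riemann hypothesis for curves. We quote only textbook facts, chiefly the theorems of Riemann–Roch and Clifford. The next section states the count of divisor classes, the following section proves it, and the last deduces Theorem 1.

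It remains to recall the height. For a place $w$ of $K$, let $\operatorname{ord}_w$ be the normalized order function. For a non-zero $\mathbf x\in K^n$ put
$$\operatorname{div}(\mathbf x)=\sum_w\Big(\min_i\operatorname{ord}_wx_i\Big)\,w,\qquad h_K(\mathbf x)=-\deg\operatorname{div}(\mathbf x).$$
The integer $h_K(\mathbf x)\ge0$ depends only on the point $P$ represented by $\mathbf x$, and the absolute height of $P$ is $h_K(P)/(de)$.

## Outline of the proof

Let $N_k(n,K,m)$ be the number of $P\in\mathbb P^{n-1}(K)$ with $k(P)=K$ and $h_K(P)=m$. Then
$$N_k(n,d,m)=\sum_KN_k(n,K,m).\tag{2}$$
We do not estimate these summands one at a time. Instead we sort the divisor classes of all the fields $K$ together, by an invariant that takes over the role of the genus.

For a divisor $\mathfrak A$ of $K$, let $L(\mathfrak A)$ be the space consisting of $0$ and the $x\in K^\times$ with $\operatorname{div}(x)\ge-\mathfrak A$. Let $l(\mathfrak A)$ be its dimension over $\mathbb F_q$.

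**Definition.** The *defect* of $\mathfrak A$ is
$$\gamma(\mathfrak A)=\deg\mathfrak A+1-l(\mathfrak A).$$
We call $\mathfrak A$ *primitive* if the ratios of the non-zero elements of $L(\mathfrak A)$ generate $K$ over $k$.

Both notions depend only on the class of $\mathfrak A$.

**Theorem 2.** *Let $\varepsilon>0$, and let $j,t\ge0$ be integers. The number of pairs $(K,C)$, where $C$ is a primitive divisor class of $K$ of degree $j$ and defect $t$, is $O(q^{(d+1+\varepsilon)t})$. The implicit constant depends only on $k$, $d$ and $\varepsilon$.*

The bound does not involve $j$. Classes of large degree are primitive and have defect $g_K$, so the following is a special case.

**Corollary.** *For all $\varepsilon>0$ and $t\ge0$,*
$$\sum_{g_K=t}J_K\ll q^{(d+1+\varepsilon)t}.$$

Up to a Möbius inversion, counting points of height $j$ amounts to counting vectors in $L(\mathfrak A)^n$, where $\mathfrak A$ represents a primitive class of degree $j$. A class of defect $t$ carries $q^{n(j+1-t)}$ vectors. So Theorem 2 makes the sum over $t$ geometric as soon as $n>d+1$. The Riemann–Roch theorem gives the main term, and Clifford's theorem confines the fields of large genus to the tail $t\ge j/2$.

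Several ideas here are borrowed. The Möbius inversion and the division into a Riemann–Roch range and a Clifford range are as in [TW], and Lemmas 1 and 2 are standard facts, variants of which appear there. Counting fields through the coefficients of a minimal polynomial is the classical method used by Schmidt in [Schm2]. The choice of $\mathfrak A$ and $r$ in the proof of Theorem 2 is modeled on the use of successive minima by Schmidt [Schm1], Gao [Ga] and Widmer [W3], where one looks for the first minimum at which the field is generated.

## Proof of Theorem 2 and its Corollary

Implicit constants in this section depend only on $k$, $d$ and $\varepsilon$. By a *proper subfield* we mean a field $F$ with $k\subseteq F\subsetneq K$, and we write $L_F$ for its Riemann–Roch spaces. A divisor of a smaller field is regarded as a divisor of a larger one through the conorm, which multiplies its degree by the degree of the extension.

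For a place $w$ of $K$ above a place $v$ of $k$, let $e_w$ and $f_w$ be the ramification index and residue degree. Then $\sum_{w\mid v}e_wf_w=d$, and hence $K\otimes_kk_v=\prod_{w\mid v}K_w$, whether or not $K/k$ is separable. The *norm* of divisors is defined by $w\mapsto f_wv$; it preserves degrees.

We use the following facts, all found in [S, Chapters 1, 3 and 5]. There are $J_K$ divisor classes of each degree. In any function field,
$$l(\mathfrak A+\mathfrak B)\le l(\mathfrak A)+\deg\mathfrak B\qquad\text{for }\mathfrak B\ge0.\tag{3}$$
In particular $\gamma(\mathfrak A+\mathfrak B)\ge\gamma(\mathfrak A)$ and $l(\mathfrak B)\le\deg\mathfrak B+1$. We have $l(\mathfrak A)=0$ if $\deg\mathfrak A<0$. Finally, the theorems of Riemann–Roch and Clifford state that
$$\gamma(\mathfrak A)=g_K\ \text{ if }\deg\mathfrak A\ge2g_K-1,\qquad
\gamma(\mathfrak A)\ge\tfrac12\deg\mathfrak A\ \text{ if }0\le\deg\mathfrak A\le2g_K-2.\tag{4}$$

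For a divisor $\mathfrak N\ge0$ of $k$, let $\tau(\mathfrak N)$ be the number of ordered $d$-tuples of non-negative divisors of $k$ with sum $\mathfrak N$. Thus
$$\sum_{\mathfrak N\ge0}\tau(\mathfrak N)q^{-\sigma\deg\mathfrak N}=\zeta_k(\sigma)^d<\infty\qquad(\sigma>1).\tag{5}$$

**Lemma 1.** *In each field $K$, at most $\tau(\mathfrak N)$ non-negative divisors have norm $\mathfrak N$.*

*Proof.* Number the places of $K$ above each place of $k$; there are at most $d$ of them. Write a divisor $\mathfrak A\ge0$ as $\mathfrak A_1+\cdots+\mathfrak A_d$, with $\mathfrak A_i$ supported on the places numbered $i$. Each $\mathfrak A_i$ is determined by its norm, and these norms add up to the norm of $\mathfrak A$. ∎

Let $\mathfrak D$ be $d^22^d$ times the divisor of poles of $T$ in $k$. Its degree as a divisor of $K$ is a positive integer $D$ that is the same for every $K$.

**Lemma 2.** *Each $K$ has at most $2^d$ proper subfields. If the elements of $L(\mathfrak A)$ generate $K$ over $k$, then $K=k(\alpha)$ for some $\alpha\in L(\mathfrak A+\mathfrak D)$.*

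*Proof.* Let $k(\beta)$ be the separable closure of $k$ in $K$, and choose $x\in K$ with $K/\mathbb F_q(x)$ finite and separable. Then $K/k(\beta,x)$ is both separable and purely inseparable, so $K=k(\beta,x)$. As $\beta$ is separable over $k$, the primitive element theorem gives $K=k(\xi)$ for some $\xi$. An intermediate field $F$ is generated over $k$ by the coefficients of the minimal polynomial of $\xi$ over $F$. That polynomial is one of the at most $2^d$ monic factors of the minimal polynomial over $k$. This proves the first assertion.

For the second, adjoin elements of $L(\mathfrak A)$ one at a time to find $x_0,\dots,x_{d-1}\in L(\mathfrak A)$, not necessarily distinct, that generate $K$. The elements
$$\alpha_u=\sum_{i=0}^{d-1}T^{ui}x_i\qquad(0\le u<d2^d)$$
lie in $L(\mathfrak A+\mathfrak D)$. If none of them generated $K$, some proper subfield would contain $\alpha_u$ for $d$ values of $u$. Inverting a Vandermonde matrix over $k$ would then put every $x_i$ in that subfield, a contradiction. ∎

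**Lemma 3.** *Let $F$ be a proper subfield of $K$. If $r\ge0$ is an integer with $l(\mathfrak A-r\mathfrak D)=0$, then*
$$\dim\big(L(\mathfrak A)\cap F\big)\le rD/2.$$
*In particular, this dimension is at most $(\deg\mathfrak A+D)/2$ whenever $\deg\mathfrak A\ge0$.*

*Proof.* Let $\mathfrak A'$ be the largest divisor of $F$ whose conorm is at most $\mathfrak A$. Then $L(\mathfrak A)\cap F=L_F(\mathfrak A')$ and $L_F(\mathfrak A'-r\mathfrak D)=\{0\}$. The degree of $\mathfrak D$ in $F$ is $D/[K:F]\le D/2$, so the first claim follows from (3) applied in $F$. For the second, take $r=\lfloor\deg\mathfrak A/D\rfloor+1$. ∎

*Proof of Theorem 2.* We attach to each pair $(K,C)$ a polynomial over $k$ whose size is controlled by $t$, and then count the polynomials.

Let $s\ge0$ be the largest integer for which $C$ contains a divisor $\mathfrak A+s\mathfrak D$ with $\mathfrak A\ge0$, and fix such an $\mathfrak A$. By maximality, $l(\mathfrak A-\mathfrak D)=0$. Let $\mathfrak N$ be the norm of $\mathfrak A$, and put $a=\deg\mathfrak A=\deg\mathfrak N$. Since $s=(j-a)/D$ and $j$ is fixed, the pair $(K,\mathfrak A)$ determines $C$.

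Let $r\ge0$ be the least integer for which the elements of $L(\mathfrak A+r\mathfrak D)$ generate $K$ over $k$. As $C$ is primitive, $r\le s$. The space $L(\mathfrak A+(r-1)\mathfrak D)$ lies in a proper subfield (it is zero if $r=0$), so its dimension is at most $rD/2$ by Lemma 3. Therefore
$$t=\gamma(\mathfrak A+s\mathfrak D)\ge\gamma\big(\mathfrak A+(r-1)\mathfrak D\big)\ge a+(r-1)D-rD/2,$$
that is,
$$a+rD/2\le t+D.\tag{6}$$

By Lemma 2, $K=k(\alpha)$ with $\alpha\in L(\mathfrak A+(r+1)\mathfrak D)$. We claim that the minimal polynomial $X^d+c_1X^{d-1}+\cdots+c_d$ of $\alpha$ over $k$ satisfies
$$c_i\in L_k\big(\mathfrak N+i(r+1)\mathfrak D\big)\qquad(1\le i\le d).\tag{7}$$
Fix a place $v$ of $k$, and extend $\operatorname{ord}_v$ to $\overline{k_v}$. Each $w\mid v$ accounts for $e_wf_w$ of the $d$ roots, counted with multiplicity, and these have order
$$\frac{\operatorname{ord}_w\alpha}{e_w}\ge-\frac{\operatorname{ord}_w\mathfrak A}{e_w}-(r+1)\operatorname{ord}_v\mathfrak D.$$
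The numbers $\operatorname{ord}_w\mathfrak A/e_w$ are non-negative, and their sum over all $d$ roots is $\sum_{w\mid v}f_w\operatorname{ord}_w\mathfrak A=\operatorname{ord}_v\mathfrak N$. So the product of any $i$ of the roots has order at least $-\operatorname{ord}_v\mathfrak N-i(r+1)\operatorname{ord}_v\mathfrak D$. This proves (7).

Now fix $\mathfrak N$ and $r$. The degree of $\mathfrak D$ in $k$ is $D/d$, so the number of polynomials satisfying (7) is at most
$$\prod_{i=1}^dq^{a+i(r+1)D/d+1}\ll q^{-a}\,q^{(d+1)(a+rD/2)}.$$
Each polynomial allows at most $d$ fields $K$, and each field allows at most $\tau(\mathfrak N)$ divisors $\mathfrak A$ by Lemma 1. Sum the geometric progression over the $r$ permitted by (6), and then sum over $\mathfrak N$ using (5). The number of pairs $(K,C)$ is
$$\ll q^{(d+1)t}\sum_{\substack{\mathfrak N\ge0\\ \deg\mathfrak N\le t+D}}\tau(\mathfrak N)q^{-\deg\mathfrak N}
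\le q^{(d+1)t}q^{\varepsilon(t+D)}\zeta_k(1+\varepsilon)^d\ll q^{(d+1+\varepsilon)t}.\qquad∎$$

*Proof of the Corollary.* Take $j=2t+D$, and suppose $g_K=t$. By (4), each of the $J_K$ classes of degree $j$ has defect $t$ and dimension $t+D+1$. Choose a representative $\mathfrak A\ge0$. Then $L(\mathfrak A)$ contains $1$, and by Lemma 3 it meets each proper subfield in dimension at most $t+D$. So the class is primitive, and Theorem 2 applies. ∎

## Proof of Theorem 1

Implicit constants may now depend on $n$ as well. Let $0<\varepsilon<n-d-1$, and put $\theta=(n+d+1+\varepsilon)/2$, so that $1<\theta<n$. By the Corollary,
$$\sum_KJ_Kq^{-ng_K}\ll\sum_{t\ge0}q^{(d+1+\varepsilon-n)t}\ll1.\tag{8}$$
Since $\zeta_K(n)>1$, it follows from (1) that $S_k(n,d)$ converges.

Choose a representative of each divisor class of each $K$. For an integer $j$, let $R_K(j)$ be the number of pairs $(\mathfrak A,\mathbf x)$ in which $\mathfrak A$ is a representative of degree $j$ and $\mathbf x\in L(\mathfrak A)^n$ is a non-zero vector whose point $P$ satisfies $k(P)=K$. Put
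$$M_K(j)=J_Kq^{n(j+1-g_K)}.$$
We claim that
$$\sum_K|R_K(j)-M_K(j)|\ll q^{\theta j}\qquad\text{for all integers }j.\tag{9}$$
If $j<0$, then $R_K(j)=0$, and (9) follows from (8) because $q^{nj}\le q^{\theta j}$. So let $j\ge0$.

First take the fields with $j\le2g_K-2$. Only primitive classes contribute to $R_K(j)$. One of defect $t$ contributes at most $q^{n(j+1-t)}$, and $t\ge j/2$ by (4). Also $g_K\ge j/2$. By Theorem 2 and its Corollary, the sums of $R_K(j)$ and of $M_K(j)$ over these fields are both
$$\ll\sum_{t\ge j/2}q^{(d+1+\varepsilon)t}q^{n(j-t)}\ll q^{\theta j}.$$

Next take the fields with $j\ge2g_K-1$. By (4), $M_K(j)$ counts all pairs $(\mathfrak A,\mathbf x)$ with $\mathfrak A$ a representative of degree $j$ and $\mathbf x\in L(\mathfrak A)^n$. Suppose such a pair has $\mathbf x\neq\mathbf 0$ but is not counted by $R_K(j)$. Then for some coordinate $x_i\ne0$ and some proper subfield $F$, all the ratios $x_u/x_i$ lie in $L(\mathfrak A+\operatorname{div}(x_i))\cap F$. Given $\mathfrak A$, there are at most $n2^d$ choices of $i$ and $F$ by Lemma 2, and at most $q^{j+1-g_K}$ choices of $x_i$. By Lemma 3 there are then at most $q^{(j+D)/2}$ choices for each other coordinate. Hence, including the zero vectors,
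$$0\le M_K(j)-R_K(j)\ll J_Kq^{-g_K}q^{(n+1)j/2}.$$
By the Corollary, the sum over these fields is
$$\ll q^{(n+1)j/2}\sum_{0\le t\le(j+1)/2}q^{(d+\varepsilon)t}\ll q^{\theta j}.$$
This proves (9).

It remains to pass from vectors to points. A pair $(\mathfrak A,\mathbf x)$ counted by $R_K(j)$ gives a point $P$ with $k(P)=K$ and a divisor $\mathfrak B=\mathfrak A+\operatorname{div}(\mathbf x)\ge0$ with $h_K(P)+\deg\mathfrak B=j$. Every such $(P,\mathfrak B)$ arises exactly $q-1$ times. Indeed, if $\mathbf y\in K^n$ represents $P$, then $\mathfrak B-\operatorname{div}(\mathbf y)=\mathfrak A+\operatorname{div}(\lambda)$ for a unique representative $\mathfrak A$ and a $\lambda\in K^\times$ unique up to $\mathbb F_q^\times$, and $\mathbf x=\lambda\mathbf y$. Thus
$$R_K(j)=(q-1)\sum_{\mathfrak B\ge0}N_k(n,K,j-\deg\mathfrak B).$$

Let $\mu$ be the Möbius function on the non-negative divisors of $K$. Möbius inversion gives the first formula below. The second follows from (1) and the identity $\sum_{\mathfrak B\ge0}\mu(\mathfrak B)q^{-n\deg\mathfrak B}=1/\zeta_K(n)$.
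$$\begin{aligned}
(q-1)N_k(n,K,m)&=\sum_{\mathfrak B\ge0}\mu(\mathfrak B)R_K(m-\deg\mathfrak B),\\
(q-1)S_K(n,1)q^{nm}&=\sum_{\mathfrak B\ge0}\mu(\mathfrak B)M_K(m-\deg\mathfrak B).
\end{aligned}$$
Subtract, group the divisors $\mathfrak B$ by their norm, and sum over $K$. By (2), Lemma 1, (9) and (5),
$$\begin{aligned}
\big|N_k(n,d,m)-S_k(n,d)q^{nm}\big|
&\le\sum_{\mathfrak N\ge0}\tau(\mathfrak N)\sum_K\big|R_K(m-\deg\mathfrak N)-M_K(m-\deg\mathfrak N)\big|\\
&\ll\sum_{\mathfrak N\ge0}\tau(\mathfrak N)q^{\theta(m-\deg\mathfrak N)}=\zeta_k(\theta)^dq^{\theta m}.
\end{aligned}$$
This is the estimate of Theorem 1. ∎
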